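# Clustering at positive pressure in causal bulk-viscous hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A peak of the bulk viscosity near $T_c$ has been proposed to break the expanding quark-gluon plasma into clusters. We establish this mechanism in the nonlinear, causal Israel–Stewart equations, in the limit where the cold side of the peak is steep. The outcome is decided by one number $\Lambda$, computed from the unperturbed flow. For $\Lambda<1$, small planar density ripples of any wavelength stay small. For $\Lambda>1$, short ripples make a fraction $1-1/\Lambda$ of the fluid stop cooling, and the density contrast grows to a value independent of their amplitude. The pressure stays positive throughout. We bound the size of the largest clusters from above and below, and for a divergent peak we derive their evaporation law.

## 1. Introduction

Hydrodynamics describes much of the evolution of a heavy ion collision, but not its end. In practice the fluid is turned into particles on a surface chosen by hand, and is assumed to reach that surface in one piece. One would like the equations themselves to say whether it does.

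Torrieri, Tomášik and Mishustin [1] suggested that it does not. In their scenario the rise of the bulk viscosity $\zeta$ near $T_c$ destabilizes the flow, leaving clusters which stop expanding and then evaporate. A balance of dissipated and kinetic energy gave them the size estimate
$$L^2=24\,\zeta_c\tau_c/\varepsilon_c ,\tag{1}$$
where $\zeta_c$ is the strength of the peak, $1/\tau_c$ the expansion rate and $\varepsilon_c$ the energy density. The instability was supported by a numerical study of linear perturbations in Navier–Stokes theory [2], which is acausal.

In the causal theory of Israel and Stewart [3] the question has remained open. Li, Ma and Ma [4] computed upper and lower bounds on the linear growth rate, but these have opposite signs and decide nothing. Denicol, Kodama, Koide and Mota [5] met instabilities in simulations with a sharp peak, without deriving a criterion. Most later work follows Rajagopal and Tripuraneni [6] in identifying break-up with cavitation, that is, with negative pressure [7]. Nonlinear instabilities have also been exhibited where signals are superluminal [8]. We know of no demonstration that clusters form while the evolution is causal and the pressure is positive.

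In this paper we give one, together with a sharp threshold, a size law that replaces Eq. (1), and the lifetime of the clusters. Three ideas are borrowed. That regions which fail first can shield their neighbours, so that the scatter of failure times sets the fragment size, is due to Mott [9]. The reduction to uniform pressure at short wavelengths is familiar from thermal instability [10]. The estimate that justifies this reduction adapts the energy method for singular limits [11].

## 2. Clustering in a causal fluid

### 2.1 The cold edge of the peak

As in the estimate (1), we neglect shear viscosity and conserved charges. Let $\Pi$ be the bulk pressure, $P=p(\varepsilon)+\Pi$, $w=\varepsilon+P$, $D=u^\mu\partial_\mu$ and $\theta=\partial_\mu u^\mu$. The relaxation equation is
$$\tau_\Pi D\Pi+\Pi=-(\zeta+\alpha\tau_\Pi\Pi)\,\theta ,$$
where the second-order coefficient $\alpha$ may vanish. Together with energy-momentum conservation it gives
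$$D\varepsilon=-w\theta,\qquad wDu^\mu=\nabla^\mu P,\qquad DP=-wc^2\theta+R,\tag{2}$$
$$c^2=c_s^2+\frac{\zeta/\tau_\Pi+\alpha\Pi}{w},\qquad R=\Gamma\,(p-P),\qquad \Gamma=\frac1{\tau_\Pi}.$$
Signals travel at speed $c$, and causality means $c\le1$ [12]. We assume $w>0$, $c_s^2>0$ and $0<c\le 1$ in the range of states considered.

Causality bounds $\zeta/\tau_\Pi$, so a high peak of $\zeta$ is also a peak of $\tau_\Pi$. In the closures used in simulations, $\zeta/\tau_\Pi$ is a thermodynamic function [5, 8]. We therefore keep $c(\varepsilon,P)$ a fixed smooth function and put the peak into $\Gamma$.

Suppose Bjorken flow reaches the cold side of the peak at proper time $\tau_*$, with energy density $\varepsilon_*$, bulk pressure $\Pi_*<0$ and total pressure $P_*>0$. A star denotes values in this state. We add a ripple at constant pressure,
$$P=P_*,\qquad \varepsilon=\varepsilon_*+\delta\, w_* f\qquad\text{at }\tau=\tau_* .\tag{3}$$
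The seed $f$ is smooth and periodic, has minimum 0 and maximum 1, and has level sets of measure zero. The cold side of the peak is an edge,
$$\Gamma=\Gamma_++(\Gamma_--\Gamma_+)\,h(z),\qquad z=\frac{\varepsilon-\varepsilon_*}{\delta\, w_*}.\tag{4}$$
Here $\Gamma_->\Gamma_+\ge0$ are fixed smooth functions of $\varepsilon$. The function $h$ is smooth and non-increasing, with $h=0$ for $z\ge0$ and $h=1$ for $z\le-\sigma$. Thus $\sigma$ is the width of the edge in units of the seed amplitude, and $\Gamma_+=0$ describes a divergent viscosity.

We call a fluid cell *hot* if $z\ge0$ and *cold* if $z\le-\sigma$. A *cluster* is a connected set of cells that have been hot at all times so far.

The mechanism is as follows. A cell that crosses the edge releases its negative bulk pressure and expands against its neighbours. If a fraction $F$ has crossed and the pressure is uniform, Eq. (2) gives $\dot\varepsilon\simeq(w_*/\tau_*)(\Lambda F-1)$ in the remaining cells, where
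$$\boxed{\;\Lambda=\frac{(\Gamma_--\Gamma_+)_*\,|\Pi_*|\,\tau_*}{w_*c_*^2}\;}\tag{5}$$
For $\Lambda>1$ these cells should stop cooling once $F=1/\Lambda$. The rest of this section turns this argument into a proof.

We use two standard facts about smooth periodic solutions of symmetrizable hyperbolic systems [13].

* **(H1)** A solution can be continued as long as it stays in a compact set of states and its first derivatives stay bounded.
* **(H2)** Let the coefficients and data depend smoothly on a parameter. If the solution is smooth on $[0,t_1]$ for one value, then it is smooth there for nearby values, and it changes by first order in the parameter.

The system (2) is of this type. Indeed, replace $\varepsilon$ by a variable that is constant along the curves $dP=c^2d\varepsilon$. Then (2) becomes the relativistic Euler system with sound speed $c$, plus terms without derivatives.

### 2.2 Threshold and cluster size

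The ripple crosses the edge in a time of order $\delta\tau_*$. We therefore write $\tau=\tau_*(1+\delta t)$ and measure the position $\mathbf x$, made of the transverse coordinates and $\tau_*\eta$, in units of $c_*\tau_*\delta$. The velocity relative to Bjorken flow is $\delta c_*\mathbf v$, initially zero, and
$$P=P_*+\delta\left(w_*c_*^2\,\phi+\Gamma_{+*}|\Pi_*|\tau_*\,t\right).$$
In these variables the coefficients of (2) are smooth in $\delta$ down to $\delta=0$, where the system reads
$$\phi_t+\nabla\!\cdot\!\mathbf v=\Lambda h(z)-1,\qquad \mathbf v_t+\nabla\phi=0,\qquad z_t=-1-\nabla\!\cdot\!\mathbf v .\tag{6}$$
The data are $\phi=0$, $\mathbf v=0$, $z=f$. By (H2), a smooth solution of (6) approximates the solution of (2) to $O(\delta)$ on any fixed interval of $t$. Planar solutions of (6) are smooth for all $t$, because the system is semilinear with a bounded, Lipschitz source.

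Let $\lambda$ be the period of $f$ and $\langle\cdot\rangle$ the spatial average. For $\Lambda>1$, let $f_\Lambda$ be the level for which $f<f_\Lambda$ on a fraction $1/\Lambda$ of space.

**Theorem 1.** *Smooth solutions of (6) have the following properties.*

*(a) Let $\Lambda<1$ and let $f$ be planar, with any period. All cells are cold for $t\ge t_e=(1+\sigma)/(1-\Lambda)$, and $\max z-\min z\le1+2\Lambda t_e$ at all times.*

*(b) Let $\Lambda>1$, let $f$ be planar, and put $\rho=\lambda\sqrt{(1+\Lambda^2)/12}$. Cells with $f>f_\Lambda+2\rho+\sigma$ stay hot for ever. If there are such cells, then $\max z-\min z\ge t-1$. For each $a>0$, cells with $f\le f_\Lambda-2\rho-\sigma-a$ are permanently cold after a time that does not depend on $\lambda$.*

*(c) In any dimension, no cluster at a time $t>1$ contains a ball of radius greater than 1.*

*(d) In three dimensions, fix the shape of $f$ and a time $t_1$. For small $\lambda$ the solution is smooth up to $t_1$, and (b) holds on $[0,t_1]$ with $\rho=C\lambda$, where $C$ is independent of $\lambda$.*

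For small $\lambda$ and $\sigma$, the clusters are thus the connected components of $\{f>f_\Lambda\}$. They make up a fraction $1-1/\Lambda$ of the fluid.

*Proof.* Put $q=z-\phi$. Then $q_t=-\Lambda h$, so $q\le f$, with equality in cells that have stayed hot.

(a) Integrating $q$ in time and $\phi\pm v$ along the characteristics gives
$$z+t=f+\Lambda\int_0^t(1-h)(t',x)\,dt'-\frac\Lambda2\sum_\pm\int_0^t(1-h)\big(t',x\pm(t-t')\big)\,dt' .$$
Hence $z\le1-(1-\Lambda)t$, so $h\equiv1$ for $t\ge t_e$. Each integral then lies between 0 and $t_e$, which gives the bound.

(b) We first show that the pressure is nearly uniform, however steep $h$ is. Let $E=\frac12\langle\phi_t^2+v_t^2\rangle$. Differentiating (6) in time and using $\phi_t=z_t+\Lambda h$, we find
$$\frac{dE}{dt}=\Lambda\langle\phi_t\,\partial_th\rangle=\Lambda\langle h'z_t^2\rangle+\frac{\Lambda^2}{2}\frac{d}{dt}\langle h^2\rangle .$$
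Since $h'\le0$, $E(0)=\frac12$ and $v_t=-\phi_x$, it follows that $\langle\phi_x^2\rangle\le1+\Lambda^2$. Write $\bar\phi=\langle\phi\rangle$. The identity
$$\phi(x)-\bar\phi=\int_0^\lambda\Big(\frac{x'}\lambda-\frac12\Big)\phi_x(x+x')\,dx'$$
and the Schwarz inequality give
$$|\phi-\bar\phi|\le\rho .\tag{7}$$

Now put $b=q+\bar\phi$. Then
$$|z-b|\le\rho,\qquad \bar\phi_t=\Lambda\langle h\rangle-1,\qquad b_t=\Lambda(\langle h\rangle-h)-1 .\tag{8}$$
If $b\le-\rho-\sigma$, the cell is cold and $b_t\le-1$. As $b\le f+\bar\phi$, a cell is therefore permanently cold once $f+\bar\phi\le-\rho-\sigma$.

Should $\bar\phi$ ever reach $-(f_\Lambda+\rho+\sigma)$, all cells with $f\le f_\Lambda$ would be permanently cold. From then on $\langle h\rangle\ge1/\Lambda$ and $\bar\phi_t\ge0$. So $\bar\phi$ never falls below that value. A cell that has stayed hot thus has
$$z\ge f+\bar\phi-\rho\ge f-f_\Lambda-2\rho-\sigma .$$
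If the right side is positive, the cell never reaches the edge. Meanwhile $\langle z\rangle=\langle f\rangle-t\le1-t$, which gives the growth of the contrast.

Finally, until $\bar\phi$ first reaches $-(f_\Lambda-\rho-a)$, all cells with $f\ge f_\Lambda-a$ stay hot. During this time $\langle h\rangle$ is below $1/\Lambda$ by a margin that depends only on $a$ and the distribution of $f$. So $\bar\phi$ reaches that value in a bounded time, and the cells with $f\le f_\Lambda-2\rho-\sigma-a$ are then permanently cold.

(c) Otherwise $h=0$ in the whole backward sound cone of the centre of the ball, taken at a time slightly above 1. In this cone (6) is linear, and its unique solution is $\phi=-t$, $\mathbf v=0$, $z=f-t$. Then $z<0$ at the tip, a contradiction.

(d) Only (7) has to be replaced. Let $\|\cdot\|$ be the Sobolev $H^2$ norm in the variable $\mathbf x/\lambda$. It is an algebra norm and controls the supremum. A non-constant Fourier mode has wave number $k\ge2\pi/\lambda$, and since $h=0$ initially,
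$$\phi_{\mathbf k}=\Lambda\int_0^t\cos k(t-t')\,h_{\mathbf k}\,dt'=\frac\Lambda k\int_0^t\sin k(t-t')\,\partial_{t'}h_{\mathbf k}\,dt' .$$
While $|\phi-\bar\phi|\le1$, $z$ is bounded, and Moser's inequality gives $\|h(z)\|+\|h'(z)\|\le C(1+\|z\|)$. The first formula and $q_t=-\Lambda h$ give $\|z\|\le C+C\int\|h\|$. So $\|z\|$ is bounded, by Gronwall's inequality.

The second formula gives $\|\phi_t\|\le C+C\int\|\partial_th\|$. Since $\partial_th=h'(z)(\phi_t-\Lambda h)$, $\|\partial_th\|$ is bounded too. The second formula then yields $\|\phi-\bar\phi\|\le C\lambda$. For small $\lambda$, the assumption $|\phi-\bar\phi|\le 1$ therefore never fails. Higher norms are bounded in the same way as $\|z\|$. ∎

**Cluster size.** Take $f=\sin^2(\pi x/\lambda)$, for which $1-f_\Lambda=g^2$ with $g=\cos(\pi/2\Lambda)$. Suppose $\sigma\le g^2/4$, and choose $\lambda=\sqrt3\,g^2/(4\sqrt{1+\Lambda^2})$, so that $2\rho=g^2/4$. By (b), all cells with $1-f<g^2/2$ stay hot. They fill intervals of length at least $\sqrt2\,\lambda g/\pi$. Combining this with (c), the largest lasting cluster that a seed of amplitude $\delta$ can produce satisfies, as $\delta\to0$,
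$$\boxed{\;\frac{\cos^3(\pi/2\Lambda)}{6\sqrt{1+\Lambda^2}}\;\le\;\frac{L_{\max}}{c_*\tau_*\,\delta}\;\le\;2\;}\tag{9}$$
Unlike Eq. (1), this length stays finite when the viscosity diverges.

**Edges wider than the seed.** Clustering does not require small $\sigma$. Let $h$ have a fixed shape, so that $-h'\ge k/\sigma$ on some interval $I$ of length $2j\sigma$, with constants $j,k>0$. By (8) and Gronwall's inequality, as $\lambda\to0$ the field $z$ tends to the solution of $z_t=\Lambda(\langle h\rangle-h)-1$.

Let $z_1$ be its value in the hottest cell and $G$ the gap to the median cell. Then
$$G_t=\Lambda\,[h(z_1-G)-h(z_1)]\ge0,\qquad \partial_t z_1\ge\tfrac12G_t-1 .$$
To reach the midpoint of $I$, the hottest cell must spend a time of at least $j\sigma$ in the upper half of $I$. There $G_t\ge\Lambda k\min(G,j\sigma)/\sigma$. On first arrival $\partial_tz_1\le0$, so $G_t\le2$.

If $jk\Lambda>2$, these facts force $G(0)e^{jk\Lambda}\le G\le2\sigma/(k\Lambda)$. Hence, if also $k\Lambda G(0)e^{jk\Lambda}>2\sigma$, the hottest cell never leaves the peak, while $\langle z\rangle$ falls without bound. A seed smaller than the edge by a factor exponential in $\Lambda$ is thus enough.

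**Shear viscosity.** For planar seeds along the beam, an Israel–Stewart shear stress with smooth coefficients leaves (6) unchanged. Its relaxation term is constant to leading order and is absorbed in the definition of $\phi$. One only has to read $P$ as the longitudinal pressure and $c$ as the longitudinal signal speed.

### 2.3 Short wavelengths

Theorem 1 gives an unlimited amplification factor, but at an amplitude that is still $O(\delta)$. To reach finite contrast we must follow the full equations for a finite time. We do this for ripples along the beam, with a short period $\ell$ in rapidity.

Write the flow rapidity as $\eta+y$. Label the cells by a coordinate $\xi$ of period 1, with $\eta=\ell\xi$ initially. Let $V=\ell^{-1}\tau\cosh y\;\partial_\xi\eta$, which measures the proper length of a cell, and let a dot denote $\partial_\tau$ at fixed $\xi$. The derivatives along and across the flow are $\cosh y\,\partial_\tau$ and $\sinh y\,\partial_\tau+(\ell V)^{-1}\partial_\xi$. With $U=(P,y)$, Eq. (2) becomes
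$$A\dot U+\ell^{-1}S\,\partial_\xi U=B,\qquad c^2\dot\varepsilon=\dot P-\frac{R}{\cosh y},\qquad \dot V=-\frac{V\dot\varepsilon}{w},\tag{10}$$
$$A=V\begin{pmatrix}\frac{\cosh y}{wc^2}&\sinh y\\ \sinh y& w\cosh y\end{pmatrix},\quad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad B=V\begin{pmatrix}\frac R{wc^2}-\frac{\cosh y}\tau\\[2pt] -\frac{w\sinh y}\tau\end{pmatrix}.$$
The matrix $A$ is symmetric and positive. The formal limit $\ell\to0$ is the *isobaric system*, in which $P$ depends only on $\tau$:
$$c^2\dot\varepsilon=\dot P-R,\qquad \dot V=-\frac{V\dot\varepsilon}w,\qquad \langle\mu\rangle\dot P=\langle\mu R\rangle-1,\qquad \mu=\frac V{wc^2}.\tag{11}$$
Averages are now over $\xi$, and initially $V=\tau_*$. The equation for $\dot P$ says that $\langle V\rangle=\tau$.

**Lemma.** *Let (11) have a smooth solution on $[\tau_*,\tau_1]$ with $V,w,c>0$. Let $y_1$ be the periodic solution of $\partial_\xi y_1=\dot V-V/\tau$ with zero mean. For small $\ell$, the solution of (10) with the same initial $P$ and $\varepsilon$, and with initial $y=\ell y_1$, is smooth on $[\tau_*,\tau_1]$. It differs from the isobaric solution by at most $C\ell$.*

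For the seed (3), this initial velocity is $O(\ell\delta)$.

*Proof.* Let $X$ be the deviation of $(P,y)$ from $(P_{\rm iso},\ell y_1)$, and $Z$ the deviation of $(\varepsilon,V)$ from their isobaric values. Then
$$A\dot X+\ell^{-1}S\partial_\xi X=K_0(\tau,\xi,X,Z,\ell),\qquad \dot Z=K(\tau,\xi,X,\dot X,Z,\ell).$$
The functions $K_0$ and $K$ are smooth. By (11) and the choice of $y_1$, they vanish when $X$, $\dot X$, $Z$ and $\ell$ do.

Put $m=|X|+|\dot X|+|Z|+\ell$, and work up to the first time at which $m$ reaches a small fixed constant somewhere. Differentiating in time gives $A\partial_\tau X^{(n)}+\ell^{-1}S\partial_\xi X^{(n)}=K_n$, with
$$K_1=\dot K_0-\dot A\dot X,\qquad K_2=\ddot K_0-2\dot A\ddot X-\ddot A\dot X .$$
By the chain rule, $|\dot A|\le C$ and $|\ddot A|\le C(1+|\ddot X|)$, and
$$|\dot Z|+|K_0|+|K_1|\le Cm,\qquad |K_2|\le C(m+|\ddot X|).$$

Consider
$$N=\big\langle X\!\cdot\!AX+\dot X\!\cdot\!A\dot X+\ell^2\ddot X\!\cdot\!A\ddot X+|Z|^2\big\rangle .$$
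The terms with $\ell^{-1}S$ drop out of $\dot N$ by periodicity, so $\dot N\le C(N+\ell^2)$. Initially $X=0$ and $Z=O(\ell^2)$. The equations then give $\dot X=O(\ell)$, with its $\xi$-derivative, and $\ddot X=O(1)$. Hence $N\le C\ell^2$ throughout.

Next we use
$$\partial_\xi X=\ell S(K_0-A\dot X),\qquad \partial_\xi\dot X=\ell S(K_1-A\ddot X).$$
These show that $X$ and $\dot X$ are $O(\ell)$ in $H^1$, and hence pointwise. The equation for $Z$ then gives $|Z|\le C\ell$. So $m\le C\ell$, and for small $\ell$ the fixed constant is never reached.

To apply (H1) we need bounds on the $\xi$-derivatives. That of $U$ is bounded by the formula just used. The pair $W=(\varepsilon,V)$ obeys $\dot W=a_1\dot P+a_2$, with $a_{1,2}$ smooth functions of $(W,U)$. Therefore
$$\partial_\tau(\partial_\xi W-a_1\partial_\xi P)=\dot P\,\partial_\xi a_1-\dot a_1\partial_\xi P+\partial_\xi a_2 .$$
This is a linear equation for $\partial_\xi W$ with bounded coefficients, so $\partial_\xi W$ is bounded as well. ∎

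The Lemma holds for any smooth $\Gamma(\varepsilon)$. A ripple with zero mean does not change $P$ at first order. Linearizing (11) about Bjorken flow therefore gives the short-wavelength growth rate of the ripple for a peak of arbitrary shape:
$$\gamma=\frac1{c^2}\left[\Pi\,\frac{d\Gamma}{d\varepsilon}-\Gamma c_s^2+\frac w\tau\Big(\frac{\partial c^2}{\partial\varepsilon}\Big)_{\!P}\right].\tag{12}$$
The first term is positive on the cold side of the peak. Across a thin edge it amplifies the ripple by the factor $e^\Lambda$.

### 2.4 Finite contrast and evaporation

Let $s=\tau-\tau_*$. Below, $o(1)$ refers to the limit $\delta,\sigma\to0$, with $\ell$ taken small enough for each pair $(\delta,\sigma)$. Constants do not depend on $\delta$ or $\sigma$.

For a divergent peak we need some further notation. Define $\varepsilon_g<\varepsilon_*$ by $p(\varepsilon_g)=P_*$, and put $w_g=\varepsilon_g+P_*$. A cold cell held at pressure $P_*$ has energy density $\varepsilon_1(s)$ and relative volume $\nu(s)$, where
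$$c^2\dot\varepsilon_1=-\Gamma_-\,\big(p(\varepsilon_1)-P_*\big),\qquad\varepsilon_1(0)=\varepsilon_*,\qquad \nu=\frac{w_*}{\varepsilon_1+P_*}.$$
Thus $\varepsilon_1$ decreases towards $\varepsilon_g$. With $M=\Gamma_-(p-P)/(wc)^2$ we have $\dot\nu=w_*M$ and $\tau_*\dot\nu(0)=\Lambda$. We assume
$$\partial_\varepsilon M(\varepsilon,P_*)>0\qquad\text{for }\varepsilon_g\le\varepsilon\le\varepsilon_* ,\tag{13}$$
which gives $\ddot\nu<0$. For constant $c$, $c_s$ and $\Gamma_-$, this condition is simply $w_*<2w_g$.

Let $F$ be the unique solution of the Volterra equation
$$\Lambda F(s)+\tau_*\int_0^s\ddot\nu(s-s')F(s')\,ds'=1 .\tag{14}$$
Then $F(0)=1/\Lambda$. Differentiating (14) gives an equation for $\dot F$ with positive source and kernel, so $F$ increases. Let $s_{\rm ev}$ be the time at which $F=1$.

**Theorem 2.** *Let $\Lambda>1$. The solutions of (2) given by the Lemma for the seed (3) have the following properties.*

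*(a) There is $s_0>0$ such that, at each $0<s\le s_0$, the pressure is positive, clusters contain a fraction $1-1/\Lambda+O(s)+o(1)$ of the cells, and*
$$\max\varepsilon-\min\varepsilon=\Lambda w_*\,s/\tau_*+O(s^2)+o(1).$$

*(b) Let $\Gamma_+=0$ and assume (13). At each $0<s<s_{\rm ev}$, the pressure is $P_*+o(1)$ and the cold fraction is $F(s)+o(1)$. All other cells have $\varepsilon=\varepsilon_*+o(1)$ and $V=\tau_*+o(1)$, so they neither cool nor expand.*

*Proof.* By the Lemma it suffices to treat (11). All cells obey the same scalar equation $\dot\varepsilon=(\dot P-R)/c^2$. The $\varepsilon$-derivative of its right side is uniformly bounded below, because the only large term, that with $h'$, is positive.

Cells therefore keep their order, and the gaps between them shrink at most by a bounded factor. Those inside the edge at any one time come from an interval of $f$ of length $C\sigma$. Their fraction is at most a number $\omega=o(1)$, since the level sets of $f$ have measure zero.

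(a) All rates in (11) are bounded, so the state stays within $O(s+\delta)$ of the starred one. In particular $P>0$ for small $s$, and
$$\dot\varepsilon=\frac{w_*}{\tau_*}\big[\Lambda(\langle h\rangle-h)-1+r\big],\qquad |r|\le C_1(s+\delta).\tag{15}$$
For small $s_0$, cold cells thus keep cooling, and the cold fraction $\tilde F$ cannot decrease.

Fix $s$ and put $\beta=\omega+[1+2C_1(s+\delta)]/\Lambda$, which is less than 1 for small $s_0$. Consider a cell that is hotter than a fraction $\beta$ of the fluid. If it reached $z=0$ by time $s$, we would have $\langle h\rangle\ge\beta-\omega$, and (15) would give $\dot\varepsilon>0$. This is impossible on first arrival. So a fraction $1-\beta$ of the cells stays hot.

Conversely, suppose $\Lambda(\tilde F(s)+\omega)\le1-C_1(s+\delta)-a$ with $a>0$. By (15), the hottest cell has then lost an energy density of at least $aw_*s/\tau_*$. It is still hot, so $a\le\delta\tau_*/s=o(1)$. These two bounds give the stated fraction.

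The coldest cell has $h\ge\langle h\rangle$, so it becomes cold within a time $O(\sigma\delta)$. Subtracting (15) for this cell from (15) for the hottest cell, and integrating, gives the contrast.

(b) Fix $s_1<s_{\rm ev}$, and put
$$\Phi=\langle\mu R\rangle-1=\langle\mu\rangle\dot P,\qquad J=\int_0^s|\dot P|\,ds' .$$
We work up to $s_1$, but stop earlier if $\Phi$ or $J$ reaches a small fixed constant, or if the hottest cell reaches the edge.

By (11), $H=Vw$ obeys $\dot H=V\dot P$, so $H=\tau_*w_*+O(J+\delta)$. Cells that are not cold have $\varepsilon=\varepsilon_*+O(J+\delta)$. Since $\Phi$ is small or negative, a cold cell cannot re-enter the edge. If it became cold at time $s'$, Gronwall's inequality gives
$$\varepsilon=\varepsilon_1(s-s')+O(J+\delta).$$
It thus stays in the region where $R>0$ and $\partial_\varepsilon M>0$. Its contribution to $\Phi$ is $\mu R=HM$, and
$$\frac{d}{ds}(HM)=VM\dot P+H\Big[\partial_\varepsilon M\,\frac{\dot P-R}{c^2}+\partial_PM\,\dot P\Big]\le C|\dot P| .$$

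Initially $\Phi=-1$. Consider an interval $(s',s]$ on which $\Phi>0$, with $\Phi(s')=0$. The pressure rises there, so cells that are hot at $s'$ stay hot and contribute nothing. Cells in the edge at $s'$ add at most $C\omega$. Hence
$$\Phi(s)\le C\omega+C\int_{s'}^s\Phi ,$$
and so $\Phi\le C\omega$ at all times.

The hottest cell moves along $dP=c^2d\varepsilon$, so $P\ge P_*-\delta w_*$. Together with $\dot P\le C\omega$, this gives $J\le C(\omega+\delta)=o(1)$. Neither $\Phi$ nor $J$ therefore reaches the fixed constant. The statements about $P$, $\varepsilon$ and $V$ follow.

Summing the contributions of the cold cells now gives, uniformly in $s$,
$$\Phi(s)=\tau_*\int_{[0,s]}\dot\nu(s-s')\,d\tilde F(s')-1+o(1).$$
Integrating by parts and subtracting (14), we find that $\Delta=\tilde F-F$ obeys
$$\Lambda\Delta(s)=\tau_*\int_0^s|\ddot\nu(s-s')|\,\Delta(s')\,ds'+\Phi(s)+o(1).$$
Since $\int|\Phi|\le CJ=o(1)$, Gronwall's inequality gives $\int|\Delta|=o(1)$. The bound $\Phi\le C\omega$ then gives $\tilde F\le F+o(1)$ uniformly.

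If the hottest cell reached the edge, we would have $\tilde F\ge1-\omega$, contradicting $F(s_1)<1$. So the estimates hold up to $s_1$. Finally, $\tilde F$ is monotone and $F$ is continuous, so convergence in the mean and the upper bound imply $\tilde F(s)\to F(s)$ for $s>0$. ∎

By (H2), part (b) also holds for a finite peak, if its height grows fast enough as the limit is taken.

The lifetime of the clusters can be bounded explicitly. Equation (14) and its time integral read
$$\int_{[0,s]}\dot\nu(s-s')\,dF(s')=\frac1{\tau_*},\qquad \int_{[0,s]}\big[\nu(s-s')-1\big]\,dF(s')=\frac s{\tau_*}.$$
Put $\chi=w_*/w_g-1$ and
$$\kappa=\frac{w_*}{w_g}\,\frac{\max(c^2/\Gamma_-)}{\min c_s^2},$$
with the extrema taken over $[\varepsilon_g,\varepsilon_*]$ at pressure $P_*$. The definition of $\nu$ gives $0\le\chi-(\nu-1)\le\kappa\dot\nu$. Hence
$$\boxed{\;\frac s{\tau_*}\le\chi F(s)\le\frac{s+\kappa}{\tau_*},\qquad \chi\tau_*-\kappa\le s_{\rm ev}\le\chi\tau_*\;}\tag{16}$$
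When the cold matter relaxes quickly, this is the lever rule of a first-order transition, although the equation of state has none.

## 3. Phenomenology of the clusters

The numbers in this section illustrate the formulae. They are not fits to data.

### 3.1 Clustering in hydrodynamic calculations

Take $p=\varepsilon/6$ and $c^2=2/3$, which corresponds to $\zeta/\tau_\Pi=(\varepsilon+p)/2$ and $\alpha=1/2$. Let $\Gamma=0$ between $\varepsilon_*$ and $1.1\,\varepsilon_*$, and let the fluid enter this window in equilibrium. It arrives at the edge with $P_*=0.7\,p(\varepsilon_*)$, well away from cavitation, and with
$$\Lambda=\tfrac{9}{134}\,\Gamma_-\tau_* .$$
Condition (13) holds for constant $\Gamma_-$. For $\Gamma_-\tau_*=30$ we get $\Lambda\simeq2$, so half of the fluid forms clusters. By (16) they last between $0.18\,\tau_*$ and $0.37\,\tau_*$. By the earlier of these times, the oldest cold matter has fallen to $0.78\,\varepsilon_*$.

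A divergent peak is not needed. If $\Pi_*$ is small and close to its Navier–Stokes value on the hot side, Eq. (5) becomes
$$\Lambda\simeq\Big(1-\frac{c_s^2}{c^2}\Big)\Big(\frac{\zeta_+}{\zeta_-}-1\Big),$$
where $\zeta_\pm$ are the viscosities on the two sides of the edge. With the speeds above, a steep drop of $\zeta$ by more than a factor $7/3$ exceeds the threshold.

A simulation can therefore pass the usual tests of causality and positive pressure and still be unstable. The rate (12) can be evaluated on its output as a further test. The parametrization of Ref. [5] has a very steep hadronic side, but we have not established that the instabilities seen there are the present one.

### 3.2 Clustering and interferometry

Two features of the scenario of Ref. [1] are confirmed by Theorem 2(b): the clusters have no expansion of their own, and they disappear by evaporation. Two others change.

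First, the clusters are not disconnected from their surroundings. The pressure of the cold matter holds them at $\varepsilon_*$, and their lifetime (16) is proportional to $\tau_*$ when $\kappa\ll\chi\tau_*$. They affect the interferometric radii directly only if particles decouple during this time.

Second, their size is set by the fluctuations already present. For $\tau_*=8$ fm/$c$ and the signal speed above, Eq. (9) gives $L\lesssim13\,\delta$ fm. Clusters of 1 fm thus need seeds of order ten per cent, where the leading-order formula is only indicative.

To conclude, a bulk viscosity peak with a steep cold side makes a causal fluid cluster at positive pressure, with threshold $\Lambda=1$, cluster size (9) and lifetime (16). Apart from the growth rate (12), these results are asymptotic in the width of the edge, and they concern seeds at constant pressure. Growth to finite contrast is proved only for planar ripples of sufficiently short wavelength. We have also used the Israel–Stewart equations at wavelengths below $c\tau_\Pi$, which presumes that bulk relaxation is the slowest microscopic process. Whether QCD has a steep enough edge remains to be determined.
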